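# The Fine Structure Subgroup of the Kasparov Groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schochet proved that, for $A$ in the bootstrap category, the closure of zero in $KK_*(A,B)$ is $\operatorname{Pext}^1_{\mathbb Z}(K_*(A),K_*(B))$. We deduce this from the naturality of the Universal Coefficient Theorem (UCT) and one explicit isometry. The proof uses no absorption theorem, no $K$-theory with coefficients, no $\varprojlim^1$, and nothing about the topology beyond its definition. It applies to every separable $A$ that satisfies the UCT.

## Introduction

Pointwise convergence of extensions induces a topology on $KK_*(A,B)$, studied by Brown [3], Salinas [12] and Schochet [13]. The closure of zero, $Z_*(A,B)$, is called the fine structure subgroup. The main result of [14], its Theorem 3.3, says that for $A$ in the bootstrap category $\mathcal N$ the UCT identifies this subgroup with the pure extensions:
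$$
Z_*(A,B)=\operatorname{Pext}^1_{\mathbb Z}(K_*(A),K_*(B)).
$$
We prove this from three standard facts, the first two of which are needed even to state it:

1. the UCT sequence, which is natural in $B$;
2. Kasparov's description of $KK_1$ by extensions;
3. the continuity of $K$-theory under inductive limits.

A lifting lemma of Arveson extends the argument to non-nuclear $A$.

Section 1 applies the UCT to the algebras of null sequences and of convergent sequences in $B$. The main observation is that a pure extension has a sequence of representatives tending to zero, and that these form a single element of $KK_*(A,c_0B)$.

Section 2 passes between such elements and convergent sequences of extensions. One direction is a pullback, and the other is a computation with the unilateral shift.

Section 3 combines these results to prove the theorem.

Throughout, $A$ and $B$ are separable $C^*$-algebras, and Hom, Ext and Pext are taken over $\mathbb Z$. For a $C^*$-algebra $D$, we write $cD$ for the algebra of norm convergent sequences in $D$ and $c_0D$ for the ideal of null sequences. If $y$ lies in $KK_*(A,cB)$ or $KK_*(A,c_0B)$, then $y(n)\in KK_*(A,B)$ is its image under evaluation at $n$. Evaluation at $\infty$ means taking the limit.

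**Note on earlier work.** The link between this topology and pure extensions goes back to Brown [3]. Schochet's proof uses $KK$-filtrations, the theorems of Jensen and Roos on $\varprojlim^1$, geometric injective resolutions, a topological Snake Lemma, and the continuity and open mapping results of [13]. As recorded in [14], Dadarlat found a second proof in [6].

The closest earlier argument, and the shortest known to us, is Dadarlat's later one [7, §4], which also removed nuclearity. It combines the universal multicoefficient theorem [9] with Pimsner's criterion: $x_n\to x_\infty$ exactly when some $y\in KK(A,cB)$ has $y(n)=x_n$ for all $n\le\infty$. That criterion is established in [7, §§3, 6] by means of Thomsen's absorbing representations [15] and the Dadarlat–Eilers uniqueness theorem [8]. Willett and Yu [16], and Carrión [4] in $E$-theory, have since described the closure of zero as a $\varprojlim^1$ group without assuming the UCT.

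The idea of using $cB$ is thus Pimsner's and Dadarlat's, and the two lemmas of Section 2 are forms of the two halves of that criterion. We prove them directly. There are two simplifications. Proposition 1.3 replaces the multicoefficient theorem by a few lines about a free presentation. Lemma 2.2 replaces the absorption and uniqueness theorems by a version of the familiar Eilenberg swindle.

## 1. Algebraic Facts

This section extracts what we need from the UCT. No topology on $KK$ is involved.

**Theorem 1.1 (Rosenberg–Schochet [11]).** *Let $A\in\mathcal N$. For every separable $B$ there is an exact sequence*
$$
0\to \operatorname{Ext}^1(K_*(A),K_*(B))\xrightarrow{\ \delta\ }KK_*(A,B)\xrightarrow{\ \gamma\ }\operatorname{Hom}(K_*(A),K_*(B))\to0,
$$
*natural in $B$, in which $\delta$ has degree one and $\gamma$ has degree zero.*

We say that $A$ *satisfies the UCT* if this conclusion holds. An element of $\operatorname{Ext}^1(G,H)$ is *pure* if its restriction to every finitely generated subgroup of $G$ is zero. The pure elements form the subgroup $\operatorname{Pext}^1(G,H)$. Put
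$$
\mathcal P_*(A,B)=\delta\bigl(\operatorname{Pext}^1(K_*(A),K_*(B))\bigr).
$$
This is a graded subgroup of $KK_*(A,B)$, since Pext is additive in each variable.

Fix a presentation $0\to R\to F\to G\to0$ of the countable group $G=K_*(A)$, with $F$ free abelian on a sequence of generators. Let $F_k$ be the span of the first $k$ generators, and let $R_k=R\cap F_k$. The groups $R_k$ are finitely generated and increase to $R$.

Naturally in $H$, the group $\operatorname{Ext}^1(G,H)$ consists of the classes $[f]$ of homomorphisms $f:R\to H$, modulo those that extend to $F$. In these terms,
$$
[f]\text{ is pure}\iff\text{for every }k,\ f|_{R_k}\text{ extends to }F. \tag{1.2}
$$
Indeed, every finitely generated subgroup of $G$ lies in one of the subgroups $F_k/R_k$. The restriction of $[f]$ to $F_k/R_k$ vanishes exactly when $f|_{R_k}$ extends to $F_k$, and $F_k$ is a direct summand of $F$.

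Now let $H=K_*(B)$. Finitely supported sequences are dense in $c_0B$, and eventually constant sequences are dense in $cB$. So both algebras are inductive limits of finite direct sums of copies of $B$, and the evaluations give identifications
$$
K_*(c_0B)=\bigoplus_n H,\qquad K_*(cB)=\{\text{eventually constant sequences in }H\}.
$$

**Proposition 1.3.** *Suppose that $A$ satisfies the UCT, and let $j\in\{0,1\}$.*

1. *If $x\in\mathcal P_j(A,B)$, then there is $y\in KK_j(A,c_0B)$ with $y(n)=x$ for all finite $n$.*
2. *If $y\in KK_j(A,cB)$ and $y(n)\in\mathcal P_j(A,B)$ for all finite $n$, then $y(\infty)\in\mathcal P_j(A,B)$.*

*Proof.* (1) Write $x=\delta[f]$. By (1.2) there are homomorphisms $g_n:F\to H$ with $g_n=f$ on $R_n$. Then $f_n=f-g_n|_R$ represents $[f]$ and vanishes on $R_n$. Each element of $R$ is therefore killed by all but finitely many $f_n$, and we obtain a homomorphism
$$
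\tilde f=(f_n)_n:R\longrightarrow\bigoplus_nH=K_*(c_0B).
$$
Let $y$ be the degree $j$ component of $\delta[\tilde f]$. By naturality, $y(n)=\delta[f_n]=x$.

(2) The coordinates of $\gamma(y)$ are the maps $\gamma(y(n))=0$, so $\gamma(y)=0$. Hence $y=\delta[\tilde f]$ for some $\tilde f=(f_n)_n:R\to K_*(cB)$. Let $f_\infty(r)$ be the eventual value of $f_n(r)$. By naturality, $y(n)=\delta[f_n]$ for all $n\le\infty$. As $\delta$ is injective, $[f_n]$ is pure for finite $n$.

Fix $k$. Since $R_k$ is finitely generated, $f_\infty$ agrees on $R_k$ with $f_n$ for some finite $n$. Thus $f_\infty|_{R_k}$ extends to $F$. By (1.2), $[f_\infty]$ is pure. ∎

## 2. Convergent sequences of extensions

In this section we recall the topology and relate it to $cB$ and $c_0B$. The UCT plays no role here.

Let $H_B$ be the standard Hilbert $B$-module, and let $\mathcal M=\mathcal L(H_B)$ be the multiplier algebra of $B\otimes\mathcal K$. Write $\lambda:\mathcal M\to\mathcal Q=\mathcal M/(B\otimes\mathcal K)$ for the quotient map.

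Let $\mathcal E(A,B)$ be the set of semisplit extensions, that is, of $*$-homomorphisms $A\to\mathcal Q$ with a completely positive contractive lift to $\mathcal M$. Give it the topology of pointwise norm convergence, which is metrizable because $A$ is separable. As in [13, §4], $KK_1(A,B)$ carries the quotient topology for the surjection
$$
\mathcal E(A,B)\longrightarrow KK_1(A,B),\qquad\tau\mapsto[\tau].
$$
The even group is topologized by the natural isomorphism $KK_0(A,B)\cong KK_1(A,SB)$; see also Remark 3.2.

We use the usual dictionary between extensions and odd Kasparov cycles ([10]; [2, §§15.7, 17.6]). A *pair* $(\pi,p)$ consists of a representation $\pi$ of $A$ on a countably generated Hilbert $B$-module and a projection $p$ such that every commutator $[p,\pi(a)]$ is compact.

- A pair has a class $\langle\pi,p\rangle\in KK_1(A,B)$, naturally in $B$, and every class arises from a pair on $H_B$.
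- The class is additive under direct sums and vanishes if $p$ commutes with $\pi$. Moreover, $\langle\pi,1-p\rangle=-\langle\pi,p\rangle$.
- The corresponding extension is the compression of $\pi$ to the range of $p$. In particular, if $p=VV^*$ for an isometry $V\in\mathcal M$, then $a\mapsto\lambda(V^*\pi(a)V)$ lies in $\mathcal E(A,B)$ and has class $\langle\pi,p\rangle$.

**Lemma 2.1.** *If $\tau_n\to\tau_\infty$ in $\mathcal E(A,B)$, then there is $y\in KK_1(A,cB)$ with $y(n)=[\tau_n]$ for all $n\le\infty$.*

*Proof.* The sequence is a $*$-homomorphism $T=(\tau_n)_n:A\to c\mathcal Q$. Pull back the exact sequence
$$
0\to c(B\otimes\mathcal K)\to c\mathcal M\to c\mathcal Q\to0
$$
along $T$. The result is an extension of $A$ by $c(B\otimes\mathcal K)=cB\otimes\mathcal K$, which evaluation at $n\le\infty$ carries to $\tau_n$. We take $y$ to be its class, once we know that it is semisplit.

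For nuclear $A$, the case considered in [14], every extension is semisplit. In general, $T$ is the pointwise limit of the maps $(\tau_1,\dots,\tau_k,\tau_\infty,\tau_\infty,\dots)$, each of which has an eventually constant completely positive contractive lift. By Arveson [1, Theorem 6], the maps from a separable $C^*$-algebra into a quotient that admit completely positive contractive lifts form a point-norm closed set. So $T$ lifts as well. ∎

**Lemma 2.2.** *If $y\in KK_1(A,c_0B)$, then there is a convergent sequence $\sigma_n\to\sigma$ in $\mathcal E(A,B)$ with $[\sigma_n]=-y(n)$ and $[\sigma]=0$.*

*Proof.* Represent $y$ by a pair on $H_{c_0B}$. Its coordinates are pairs $(\pi_n,p_n)$ on $H_B$ representing $y(n)$. Its commutators lie in $c_0B\otimes\mathcal K=c_0(B\otimes\mathcal K)$, so $\|[p_n,\pi_n(a)]\|\to0$ for every $a\in A$.

Let $\pi=\bigoplus_n\pi_n$ act on $E=\bigoplus_nH_B$, and extend $p_n$ by zero on the other summands. This changes neither the class nor the norms of the commutators:
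$$
\langle\pi,p_n\rangle=y(n),\qquad\|[p_n,\pi(a)]\|\to0.
$$

Let $s$ be the unilateral shift on $\ell^2$, and let $e=1-ss^*$, a projection of rank one. On $\ell^2\otimes E$, which we identify once and for all with $H_B$, define
$$
\rho=1\otimes\pi,\qquad V_n=s\otimes p_n+1\otimes(1-p_n).
$$
Multiplying out gives
$$
V_n^*V_n=1,\qquad V_nV_n^*=1-e\otimes p_n,\qquad [V_n,\rho(a)]=(s-1)\otimes[p_n,\pi(a)].
$$
Put $\sigma_n(a)=\lambda(V_n^*\rho(a)V_n)$ and $\sigma=\lambda\circ\rho$. The extension $\sigma$ is split, so $[\sigma]=0$.

Since $e$ has rank one, $(\rho,e\otimes p_n)$ is the direct sum of $(\pi,p_n)$ and a pair whose projection is zero. The first two identities therefore show that $\sigma_n\in\mathcal E(A,B)$ and
$$
[\sigma_n]=\langle\rho,1-e\otimes p_n\rangle=-y(n).
$$
The third identity gives
$$
\|\sigma_n(a)-\sigma(a)\|\le\|V_n^*[\rho(a),V_n]\|\le2\,\|[p_n,\pi(a)]\|\longrightarrow0.\qquad∎
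$$

## 3. Identifying the fine structure subgroup

We can now prove [14, Theorem 3.3], in the generality obtained in [7].

**Theorem 3.1.** *Let $A$ and $B$ be separable, and suppose that $A$ satisfies the UCT, as it does when $A\in\mathcal N$. Then the closure of zero in $KK_*(A,B)$ is*
$$
Z_*(A,B)=\delta\bigl(\operatorname{Pext}^1_{\mathbb Z}(K_*(A),K_*(B))\bigr).
$$

*Proof.* We begin with degree one. Suppose that $\tau_n\to\tau_\infty$ in $\mathcal E(A,B)$ and that $[\tau_n]\in\mathcal P_1(A,B)$ for all finite $n$. Lemma 2.1 and Proposition 1.3(2) give $[\tau_\infty]\in\mathcal P_1(A,B)$. So the preimage of $\mathcal P_1(A,B)$ in the metrizable space $\mathcal E(A,B)$ is closed, which means that $\mathcal P_1(A,B)$ is closed. It contains zero, and hence contains $Z_1(A,B)$.

Conversely, let $x=[\tau]\in\mathcal P_1(A,B)$. Proposition 1.3(1) and Lemma 2.2 provide extensions $\sigma_n\to\sigma$ with $[\sigma_n]=-x$ and $[\sigma]=0$. The extensions $\tau\oplus\sigma_n$ have class zero and converge to $\tau\oplus\sigma$, which has class $x$. Hence $x\in Z_1(A,B)$.

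In degree zero the argument is the same with $\mathcal E(A,SB)$ in place of $\mathcal E(A,B)$, because $c(SB)=S(cB)$ and $c_0(SB)=S(c_0B)$. ∎

**Remark 3.2.** One may instead start from Cuntz's natural isomorphism $KK_0(A,B)\cong[qA,B\otimes\mathcal K]$ of [5], and take the quotient of the point-norm topology on $*$-homomorphisms, as in [13, §3]. For this definition the theorem follows from Proposition 1.3 alone, with no need to compare topologies.

A convergent sequence of $*$-homomorphisms $qA\to B\otimes\mathcal K$ is the same thing as a $*$-homomorphism $qA\to cB\otimes\mathcal K$. So part (2) says that $\mathcal P_0(A,B)$ is closed. If $x=[\varphi]\in\mathcal P_0(A,B)$, then part (1), applied to $-x$, gives a $*$-homomorphism $qA\to c_0B\otimes\mathcal K$ whose coordinates $\varphi_n$ have class $-x$ and tend to zero. Thus the maps $\varphi\oplus\varphi_n$, of class zero, converge to $\varphi\oplus0$, of class $x$. Replacing $qA$ by $q(SA)$ handles degree one.
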